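\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\param}{\boldsymbol{\theta}}
\newcommand{\hparam}{\hat{\boldsymbol{\theta}}}
\newcommand{\htheta}{\hat{\theta}}
\newcommand{\hp}{\hat{p}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\dist}{\operatorname{dist}}

\title{Likelihood landscape of the binary latent tree model\\ via disagreement clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the Cavender--Farris--Neyman model on a binary tree with flip probabilities of order $\delta$. Clancy, Lyu and Roch proved that the Hessian of its population log-likelihood has diagonal entries of order $-1/\delta$ and off-diagonal entries that decay exponentially with distance, uniformly in the tree. We give a short, self-contained proof. It compares the true spin configuration with two posterior samples, and consists of one swapping operation, used twice, and one union bound. It also improves the decay exponent for edges at distance $N$ from about $N/4$ to $\lfloor N/2\rfloor$. At distances $0$ and $1$ our bound has a constant factor that the original statement omits, and we show that this factor is necessary.
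\end{abstract}

\section{Introduction}

Maximum likelihood estimation is easiest to analyze when the log-likelihood is concave. Summing over latent variables usually destroys concavity. One then looks for a region around the true parameter on which it survives, and whose width does not shrink as the dimension grows.

Branch-length estimation in phylogenetics is a basic example. Here the latent variables are ancestral states on a known tree, and the likelihood is commonly maximized one edge at a time \cite{GG03}. For the two-state symmetric model, Clancy, Lyu and Roch \cite{CLR} found such a region for the population log-likelihood. Their result underlies the statistical and computational guarantees in \cite{CLR25}. The purpose of this paper is to give it an elementary proof.

\subsection{The CFN model}

Let $T=(V,E)$ be a finite tree with all degrees equal to $1$ or $3$, and let $L$ be its set of leaves. The other vertices are called internal. A configuration $\sigma\in\{\pm1\}^V$ \emph{flips} on the edge $\{u,v\}$ if $\sigma_u\ne\sigma_v$. For $\param\in(-1,1)^E$, the Cavender--Farris--Neyman (CFN) model \cite{Cav78,Far73,Ney71} is the distribution
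\begin{equation}\label{eq:model}
\PR_{\param}(\sigma)=\frac12\prod_{e=\{u,v\}\in E}\frac{1+\theta_e\sigma_u\sigma_v}{2}.
\end{equation}
Thus the edges flip independently, with probabilities $p_e=(1-\theta_e)/2$. Only the leaf pattern $\sigma|_L$ is observed, and we write $\pi_{\param}(x)=\PR_{\param}(\sigma|_L=x)$.

\subsection{The maximum likelihood landscape}

Let $\param^*$ be the true parameter and $\hparam$ a candidate, with flip probabilities $p^*_e$ and $\hp_e$. The log-likelihood of a pattern $x$ is $\ell(\hparam;x)=\log\pi_{\hparam}(x)$. With $\partial_e=\partial/\partial\htheta_e$, the population log-likelihood $\E_{\param^*}[\ell(\hparam;\sigma|_L)]$ has Hessian
\[
\bH(\hparam)_{e,f}=\E_{\param^*}\big[\partial_e\partial_f\ell(\hparam;\sigma|_L)\big].
\]

The log-likelihood is well behaved in each single coordinate \cite{FT89}, but a data set on four leaves can already have several maximizers \cite{Ste94}. Theorem~1 of \cite{CLR} states that, when all flip probabilities are of order $\delta$ and $\delta$ is small,
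\begin{equation}\label{eq:CLR}
-\frac{\widetilde C}{\delta}\le \bH(\hparam)_{e,e}\le-\frac{C}{\delta},
\qquad
\bH(\hparam)_{e,f}\le (C'\delta)^{\lfloor((\dist(e,f)-1)\vee0)/4\rfloor},
\end{equation}
with positive constants independent of $T$. Here $\dist(e,f)$ is the least distance between an end of $e$ and an end of $f$, so adjacent edges are at distance $0$.

To our knowledge, the proof in \cite{CLR} has been the only one. It uses the magnetization recursion of \cite{BCMR06} to write $\partial_e\partial_f\ell$ as a product of dependent factors along the path from $e$ to $f$. The factors are decoupled in blocks of four, and the moments of the blocks are bounded by a long case analysis. Nearby edges are treated separately. The estimates rest on a robust reconstruction theorem of Clancy, Lyu, Roch and Sly \cite{CLRS}.

\subsection{Disagreement methods}

Our ingredients are classical. The expression of the Hessian through posterior moments is Louis's identity \cite{Lou82}. Swapping two independent samples on a region around which they agree goes back to van den Berg \cite{vdB93}; see also Sheffield \cite[Ch.~8]{She05}. Lemma~\ref{lem:hessian}(ii) below is a version, for edge variables on a tree, of the disagreement representation of covariances in Aizenman, Harel and Peled \cite[Sec.~3]{AHP20}.

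When $\hparam=\param^*$, the true configuration and a posterior sample are exchangeable, which is the Nishimori property \cite{Nis81}. Lemma~\ref{lem:transfer} is a local substitute for it when $\hparam\ne\param^*$. The final count is a Peierls argument \cite{Pei36}, similar to the one used to compare true and decoded errors in the toric code \cite{DKLP02}. What we add is the use of these tools on the cluster where the truth and two posterior samples are not unanimous.

\subsection{Contribution}

\begin{enumerate}
\item (\textit{Population Hessian}; Thm.~\ref{thm:main}, Cor.~\ref{cor:landscape}) We prove the Hessian bounds and the strong concavity result of \cite{CLR} directly from \eqref{eq:model}. No reconstruction theorem is needed, and one argument covers all distances.
\item (\textit{Sharper estimates}; Thm.~\ref{thm:main}, Sec.~\ref{sec:examples}) We identify the leading term of each diagonal entry and obtain the decay exponent $\lfloor\dist(e,f)/2\rfloor$. This exponent is optimal for $\E_{\param^*}|\partial_e\partial_f\ell|$.
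\item (\textit{A correction}; Sec.~\ref{sec:examples}) For distinct edges at distance $0$ or $1$, the second inequality in \eqref{eq:CLR} reads $\bH(\hparam)_{e,f}\le1$. This is false in general. The correct bound is a constant depending on the parameter box, which is also what the argument in \cite{CLR} gives. In all other cases we prove \eqref{eq:CLR} as stated.
\end{enumerate}

\subsection{Organization}

Section~\ref{sec:main} states the results and the key lemma. Section~\ref{sec:prelim} introduces the swap and computes the Hessian. Section~\ref{sec:proof} deduces the results from the key lemma, which is proved in Section~\ref{sec:key}. Section~\ref{sec:examples} contains the examples and is not used in the proofs.

\section{Statement of main results}\label{sec:main}

\subsection{Assumptions}

Fix constants $0<a\le b$, and set
\[
M=b\,(12b/a)^6,\qquad K=3M^2/a^2.
\]

\begin{assumption}[Parameter regime]\label{ass}
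We have $0<\delta\le 1/(2M)$, and both $\param^*$ and $\hparam$ lie in the box $\mathtt{B}=[1-2b\delta,\,1-2a\delta]^E$. That is, $a\delta\le p^*_e,\hp_e\le b\delta$ for every $e\in E$.
\end{assumption}

In particular, all flip probabilities are at most $1/2$. In \cite{CLR}, $\hparam$ ranges over a box of this form and $\param^*$ over a smaller one, so Assumption~\ref{ass} covers that setting.

\subsection{Population likelihood landscape}

\begin{theorem}[Population Hessian]\label{thm:main}
Under Assumption~\ref{ass}, the following hold for every binary tree $T$.
\begin{description}
\item[(i)] (\textit{Diagonal entries}) For every edge $e$,
\[
\Big|\bH(\hparam)_{e,e}+\frac{p^*_e}{4\hp_e^{\,2}}\Big|\le K.
\]
\item[(ii)] (\textit{Off-diagonal entries}) For distinct edges $e,f$ with $\dist(e,f)=N$,
\[
|\bH(\hparam)_{e,f}|\le\E_{\param^*}\big|\partial_e\partial_f\ell(\hparam;\sigma|_L)\big|\le K(M\delta)^{\lfloor N/2\rfloor}.
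\]
\end{description}
\end{theorem}

The next statement puts these bounds in the form of \cite[Thm.~1 and Cor.~2]{CLR}.

\begin{corollary}[Strong concavity and smoothness]\label{cor:landscape}
There is $\delta_0>0$, depending only on $a$ and $b$, such that the following hold under Assumption~\ref{ass} when $\delta\le\delta_0$.
\begin{description}
\item[(i)] Every diagonal entry and every eigenvalue of $\bH(\hparam)$ lies in
\[
\Big[-\frac{b}{2a^2\delta},\ -\frac{a}{8b^2\delta}\Big].
\]
Hence the population log-likelihood is $\frac{a}{8b^2\delta}$-strongly concave and $\frac{b}{2a^2\delta}$-smooth on $\mathtt B$, and $\param^*$ is its unique maximizer there.
\item[(ii)] If $\dist(e,f)=N\ge2$, then $|\bH(\hparam)_{e,f}|\le(M\delta)^{\lfloor(N-1)/4\rfloor}$.
\end{description}
\end{corollary}

\subsection{Sketch of analysis}

We work with three configurations. Draw $\sigma^0$ from $\PR_{\param^*}$ and put $X=\sigma^0|_L$. Given $\sigma^0$, draw $\sigma^1$ and $\sigma^2$ independently from the candidate's posterior $\PR_{\hparam}(\,\cdot\mid\sigma|_L=X)$. Write $\bP$ and $\bE$ for the joint law and expectation. All three configurations agree on $L$.

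An off-diagonal derivative $\partial_e\partial_f\ell$ is a posterior covariance. A swap shows that it receives a contribution only when $\sigma^1$ and $\sigma^2$ disagree along the whole path from $e$ to $f$. A diagonal entry can be computed once we know that $\sigma^1$ and $\sigma^2$ rarely differ from $\sigma^0$ at a given vertex. Both parts of Theorem~\ref{thm:main} therefore reduce to one estimate.

\begin{lemma}[Disagreement on a connected set]\label{lem:key}
Suppose Assumption~\ref{ass} holds. For every nonempty connected set $U\subseteq V$ and all distinct $i,j\in\{0,1,2\}$,
\[
\bP\big(\sigma^i_v\ne\sigma^j_v\text{ for all }v\in U\big)\le(M\delta)^{\lceil|U|/2\rceil+1}.
\]
\end{lemma}

The reason is that a disagreement cluster with $s$ vertices has $s+2$ outgoing edges, and one of the two configurations flips on at least half of them. Each flip of $\sigma^0$ costs a factor $O(\delta)$. A second swap shows that flips of $\sigma^1$ and $\sigma^2$ cost the same, by turning them into flips of $\sigma^0$.

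\section{Preliminary lemmas}\label{sec:prelim}

For $S\subseteq V$, let $E_S$ be the set of edges with at least one end in $S$. Let $\partial S$ be the set of vertices outside $S$ with a neighbor in $S$. The \emph{swap} $\Phi_S$ acts on a pair of configurations $(\sigma,\sigma')$ by exchanging $\sigma_v$ and $\sigma'_v$ for every $v\in S$.

\begin{lemma}[Swapping]\label{lem:swap}
The map $\Phi_S$ is a bijection of the set of pairs that agree on $L\cup\partial S$. On such a pair, it preserves the leaf pattern and the set of vertices of agreement. It exchanges the flips of the two configurations on $E_S$ and leaves all other flips in place.
\end{lemma}

\begin{proof}
The map is an involution, it preserves agreement at each vertex, and it changes nothing where the two spins are equal. So on these pairs it fixes the leaves and coincides with the swap on $S\cup\partial S$. That set contains both ends of every edge in $E_S$. The remaining edges have no end in $S$.
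\end{proof}

For $e=\{u,v\}$, define the score
\begin{equation}\label{eq:score}
s_e(\sigma)=\frac{\sigma_u\sigma_v}{1+\htheta_e\sigma_u\sigma_v}=
\begin{cases}
-\dfrac{1}{2\hp_e}&\text{if $\sigma$ flips on $e$},\\[2ex]
\dfrac{1}{2(1-\hp_e)}&\text{otherwise},
\end{cases}
\end{equation}
and let $\Delta_e=s_e(\sigma^1)-s_e(\sigma^2)$. Under Assumption~\ref{ass},
\begin{equation}\label{eq:scorebound}
|s_e|\le\frac1{2a\delta},\qquad|\Delta_e|\le\frac1{a\delta}.
\end{equation}
For distinct edges $e,f$ at distance $N$, let $\gamma=(y_0,\dots,y_N)$ be the shortest path from an end of $e$ to an end of $f$. Let $\mathcal D_\gamma$ be the event that $\sigma^1$ and $\sigma^2$ differ at all $N+1$ vertices of $\gamma$.

\begin{lemma}[Hessian and disagreement]\label{lem:hessian}
For every leaf pattern $x$ and all distinct edges $e,f$:
\begin{description}
\item[(i)] $\partial_e^2\ell(\hparam;x)=-\bE\big[s_e(\sigma^1)s_e(\sigma^2)\mid X=x\big]$;
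\item[(ii)] $\partial_e\partial_f\ell(\hparam;x)=\frac12\,\bE\big[\Delta_e\Delta_f\mathbf 1_{\mathcal D_\gamma}\mid X=x\big]$.
\end{description}
\end{lemma}

\begin{proof}
The product \eqref{eq:model} is affine in each parameter, so
\[
\partial_e\PR_{\hparam}=s_e\PR_{\hparam},\qquad
\partial_e^2\PR_{\hparam}=0,\qquad
\partial_e\partial_f\PR_{\hparam}=s_es_f\PR_{\hparam}.
\]
Sum over the configurations with leaf pattern $x$, and write $\langle\cdot\rangle$ for expectation under $\PR_{\hparam}(\,\cdot\mid\sigma|_L=x)$. This gives $\partial_e^2\ell=-\langle s_e\rangle^2$, which is (i), and
\[
\partial_e\partial_f\ell=\langle s_es_f\rangle-\langle s_e\rangle\langle s_f\rangle=\tfrac12\,\bE[\Delta_e\Delta_f\mid X=x].
\]

The complement of $\mathcal D_\gamma$ is the disjoint union, over $y\in\gamma$, of the events $\mathcal A_y$ that $y$ is the first vertex of $\gamma$ at which $\sigma^1$ and $\sigma^2$ agree. Fix $y$. The edges $e$ and $f$ lie in different branches at $y$, so $T-y$ has a component $S$ with $f\in E_S$, $e\notin E_S$ and $\partial S=\{y\}$. Given $X=x$, the probability of a pair is proportional to $\PR_{\hparam}(\sigma^1)\PR_{\hparam}(\sigma^2)$. By Lemma~\ref{lem:swap}, $\Phi_S$ maps $\mathcal A_y$ onto itself, preserves this probability, fixes $\Delta_e$ and changes the sign of $\Delta_f$. Hence $\bE[\Delta_e\Delta_f\mathbf 1_{\mathcal A_y}\mid X=x]=0$, and (ii) follows.
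\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section we take Lemma~\ref{lem:key} as given.

\subsection{Bounding the diagonal entries}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Lemma~\ref{lem:hessian}(i), $-\bH(\hparam)_{e,e}=\bE[s_e(\sigma^1)s_e(\sigma^2)]$. The product inside equals $s_e(\sigma^0)^2$ unless $\sigma^1$ or $\sigma^2$ differs from $\sigma^0$ at an end of $e$. By Lemma~\ref{lem:key} with $|U|=1$, this has probability at most $4(M\delta)^2$. So by \eqref{eq:scorebound},
\[
\big|\bH(\hparam)_{e,e}+\bE[s_e(\sigma^0)^2]\big|\le\frac{2}{(2a\delta)^2}\cdot4(M\delta)^2=\frac{2M^2}{a^2}.
\]
By \eqref{eq:score},
\[
\bE[s_e(\sigma^0)^2]=\frac{p^*_e}{4\hp_e^{\,2}}+\frac{1-p^*_e}{4(1-\hp_e)^2}.
\]
The last term lies in $[0,1]$, and $2M^2/a^2+1\le K$.
\end{proof}

\subsection{Bounding the off-diagonal entries}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
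Apply Lemma~\ref{lem:hessian}(ii), then \eqref{eq:scorebound}, then Lemma~\ref{lem:key} with $U=\gamma$. Since $\lceil(N+1)/2\rceil+1=\lfloor N/2\rfloor+2$,
\[
\E_{\param^*}\big|\partial_e\partial_f\ell(\hparam;\sigma|_L)\big|
\le\frac{\bP(\mathcal D_\gamma)}{2(a\delta)^2}
\le\frac{M^2}{2a^2}(M\delta)^{\lfloor N/2\rfloor}.\qedhere
\]
\end{proof}

\begin{remark}[Pointwise and second moment bounds]
Lemma~\ref{lem:hessian} and \eqref{eq:scorebound} give $|\partial_e\partial_f\ell(\hparam;x)|\le1/(2a^2\delta^2)$ for all $e$, $f$ and $x$. The corresponding bound in \cite{CLR} is exponential in the diameter of $T$. With Theorem~\ref{thm:main}(ii), it follows that for $e\ne f$ the second moment of $\partial_e\partial_f\ell$ is at most $K(M\delta)^{\lfloor N/2\rfloor}/(2a^2\delta^2)$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:landscape}]
Choose $\delta_0$ so that $M\delta_0\le1/8$, $KM\delta_0\le1$ and $25K\le a/(8b^2\delta_0)$. At most $2^{N+2}$ edges $f\ne e$ are at distance $N$ from $e$, so
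\[
\sum_{f\ne e}|\bH(\hparam)_{e,f}|\le K\sum_{N\ge0}2^{N+2}(M\delta)^{\lfloor N/2\rfloor}=\frac{12K}{1-4M\delta}\le24K.
\]
By Theorem~\ref{thm:main}(i) and Gershgorin's theorem, each diagonal entry and each eigenvalue is within $25K$ of one of the numbers
\[
-\frac{p_e^*}{4\hp_e^{\,2}}\in\Big[-\frac{b}{4a^2\delta},\,-\frac{a}{4b^2\delta}\Big].
\]
This gives the interval in (i). The point $\param^*$ maximizes the population log-likelihood because relative entropy is nonnegative, and strong concavity gives uniqueness in $\mathtt B$. Part (ii) follows from $KM\delta\le1$, since $\lfloor N/2\rfloor\ge\lfloor(N-1)/4\rfloor+1$ for $N\ge2$.
\end{proof}

\section{Proof of the key lemma}\label{sec:key}

Let $n_S(\sigma)$ be the number of edges of $E_S$ on which $\sigma$ flips.

\begin{lemma}[Transferring flips to the true configuration]\label{lem:transfer}
Suppose Assumption~\ref{ass} holds. For every fixed $S\subseteq V$, every $k\in\{0,1,2\}$ and every integer $t\ge1$,
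\[
\bP\big(\sigma^k=\sigma^0\text{ on }\partial S,\ n_S(\sigma^k)\ge t\big)\le(4b/a)^{|E_S|}(b\delta)^t.
\]
\end{lemma}

\begin{proof}
The flips of $\sigma^0$ are independent, so a union bound over the $t$-element subsets of $E_S$ gives
\begin{equation}\label{eq:truth}
\bP\big(n_S(\sigma^0)\ge t\big)\le2^{|E_S|}(b\delta)^t.
\end{equation}
This settles $k=0$. For $k\in\{1,2\}$, the law of $(\sigma^0,\sigma^k)$ is
\[
\mu(\sigma,\sigma')=\frac{\PR_{\param^*}(\sigma)\,\PR_{\hparam}(\sigma')}{\pi_{\hparam}(\sigma|_L)}
\qquad\text{on pairs with }\sigma|_L=\sigma'|_L.
\]
Apply $\Phi_S$ to such a pair that also agrees on $\partial S$. By Lemma~\ref{lem:swap}, the denominator is unchanged. In the numerator, an edge $e$ changes its contribution only if $e\in E_S$ and exactly one of $\sigma,\sigma'$ flips on it. In that case $p_e^*(1-\hp_e)$ is replaced by $(1-p^*_e)\hp_e$, or conversely. Both numbers lie in $[a\delta/2,\,b\delta]$, so
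\[
\mu(\sigma,\sigma')\le(2b/a)^{|E_S|}\,\mu\big(\Phi_S(\sigma,\sigma')\big).
\]
Since $\Phi_S$ exchanges the flips on $E_S$, it maps the event in the lemma injectively into $\{n_S(\sigma^0)\ge t\}$. Sum over that event and use \eqref{eq:truth}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We use two counting facts. First, a connected set $S$ of $s\ge1$ internal vertices spans $s-1$ edges. It therefore has $3s-2(s-1)=s+2$ outgoing edges, and $|E_S|=2s+1$. Second, at most $9^{s-1}$ connected sets of size $s$ contain a given vertex, since each is the range of a walk of length $2(s-1)$ from that vertex.

Suppose that $\sigma^i$ and $\sigma^j$ differ at every vertex of $U$. Let $D$ and $S$ be the connected components containing $U$ of the sets
\[
\{v:\sigma^i_v\ne\sigma^j_v\}\qquad\text{and}\qquad\{v:\sigma^0_v,\sigma^1_v,\sigma^2_v\text{ are not all equal}\},
\]
respectively. Then $U\subseteq D\subseteq S$, the set $S$ contains no leaf, and all three configurations agree on $\partial S$. Put $t=\max_k n_S(\sigma^k)$.

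On an edge leaving $D$, the configurations $\sigma^i$ and $\sigma^j$ agree at exactly one end, so one of them flips. On an edge leaving $S$, the three configurations are unanimous at exactly one end, so one of the three flips. All these edges belong to $E_S$. Hence
\[
|U|+2\le|D|+2\le2t\qquad\text{and}\qquad|S|+2\le3t.
\]

Thus the event of Lemma~\ref{lem:transfer} occurs for some integer $t\ge t_0:=\lceil|U|/2\rceil+1$, some $k\in\{0,1,2\}$, and some connected set $S\supseteq U$ of at most $3t-2$ internal vertices. For each $t$ there are at most $\sum_{s=1}^{3t-2}9^{s-1}\le9^{3t-2}$ such sets, and each has $|E_S|\le6t$. By a union bound and $M\delta\le1/2$, the probability in Lemma~\ref{lem:key} is at most
\[
\sum_{t\ge t_0}3\cdot9^{3t-2}\,(4b/a)^{6t}(b\delta)^t=\frac1{27}\sum_{t\ge t_0}(M\delta)^t\le(M\delta)^{t_0}.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

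\section{Sharpness of the off-diagonal bound}\label{sec:examples}

Let $T$ be the caterpillar whose internal vertices form the path $\gamma=(y_0,\dots,y_N)$. It has $N+3$ pendant edges, which we identify with their leaves. Take distinct pendant edges $e$ at $y_0$ and $f$ at $y_N$, and let $\hp_g=\delta$ for all $g\in E$.

On $\mathcal D_\gamma$ we have $\sigma^2=-\sigma^1$ along $\gamma$. So each pendant edge flips in exactly one of $\sigma^1,\sigma^2$, and each edge of $\gamma$ flips in both or in neither. Given $X=x$, a pair with $r$ flips along $\gamma$ has probability
\[
\frac{(\delta(1-\delta))^{N+3}\,\delta^{2r}(1-\delta)^{2(N-r)}}{4\pi_{\hparam}(x)^2},
\qquad\text{and it has}\qquad
\Delta_e\Delta_f=\frac{(-1)^r x_ex_f}{4(\delta(1-\delta))^2}.
\]
There are $2\binom Nr$ such pairs. Summing over $r$ in Lemma~\ref{lem:hessian}(ii) gives
\begin{equation}\label{eq:caterpillar}
\partial_e\partial_f\ell(\hparam;x)=\frac{(\delta(1-\delta))^{N+1}(1-2\delta)^N}{16}\cdot\frac{x_ex_f}{\pi_{\hparam}(x)^2}.
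\end{equation}
All asymptotics below are for $\delta\to0$ with $N$ fixed.

\subsection{The constant at distances 0 and 1}

Fix $\alpha>1$. Let $p_e^*=p_f^*=\delta$, and let $p_g^*=\alpha\delta$ on every other edge. This satisfies the hypotheses of \cite{CLR}, with flip probabilities in $[\delta,\alpha\delta]$ for the true box and in $[\delta/2,2\alpha\delta]$ for the candidate box. We average \eqref{eq:caterpillar} against $\pi_{\param^*}$.

For $N=0$, each leaf $g$ differs from the other two in exactly two patterns. These have $\pi_{\param^*}\sim p_g^*/2$ and $\pi_{\hparam}\sim\delta/2$, and $x_ex_f=-1$ exactly when $g\in\{e,f\}$. The constant patterns contribute $O(\delta)$. Hence
\[
\bH(\hparam)_{e,f}\to\frac{\alpha-2}{4}.
\]

For $N=1$, consider the four patterns in which both pairs of sibling leaves disagree. They have $\pi_{\hparam}\sim\delta^2$. The two with $x_e=x_f$ have $\pi_{\param^*}\sim(1+\alpha^2)\delta^2/2$, and the other two have $\pi_{\param^*}\sim\alpha\delta^2$. Every other pattern can be produced with at most one flip and contributes $O(\delta)$. Hence
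\[
\bH(\hparam)_{e,f}\to\frac{(\alpha-1)^2}{16}.
\]

Both limits exceed $1$ at $\alpha=10$, and both are unbounded in $\alpha$. So at distances $0$ and $1$, the second bound in \eqref{eq:CLR} requires a constant that depends on the box.

\subsection{The exponent}

Now let $\param^*=\hparam$. List the leaves in order along the caterpillar, and let $x$ alternate in sign. Join the first leaf to the second, the third to the fourth, and so on. This gives $\lfloor(N+3)/2\rfloor$ edge-disjoint paths, each of which must contain a flip, so $\pi_{\hparam}(x)=O(\delta^{\lfloor(N+3)/2\rfloor})$. By \eqref{eq:caterpillar}, this pattern alone gives
\[
\E_{\param^*}\big|\partial_e\partial_f\ell(\hparam;\sigma|_L)\big|=\Omega\big(\delta^{N+1-\lfloor(N+3)/2\rfloor}\big)=\Omega\big(\delta^{\lfloor N/2\rfloor}\big).
\]
Thus, for every $N$, the power of $\delta$ in the second inequality of Theorem~\ref{thm:main}(ii) cannot be improved.

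\end{document}
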